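\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OZ}{\mathcal{O}_0^{\mathbb{Z}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title[Extensions of Verma modules via braids]
{Graded extensions of Verma modules via braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ko and Mazorchuk that, in the principal
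block of category $\mathcal{O}$ for $\mathfrak{sl}_4$, all graded extensions
between Verma modules lie in the expected degrees and have dimensions given by
the $R$-polynomials. The proof rests on one long exact sequence and a few
identities in the braid group on four strands. It also shows that the generating
functions of these dimensions are products of quantum integers. A direct proof
of their graded Delorme formula, valid in all types, is included.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The extension groups between Verma modules in the BGG category $\mathcal{O}$
are still unknown in general. Delorme \cite{De} computed their Euler
characteristic. The work of Gabber and Joseph \cite{GJ} suggested that their
dimensions are, up to sign, the coefficients of the $R$-polynomials. This is true
when the lengths of the two indices differ by at most three \cite{Ca1}, for first
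extensions \cite{Ma,Ab,Ca2} and for dihedral groups \cite{DM}. It is false in
general \cite{Bo}.

Ko and Mazorchuk \cite{KM} proved two theorems relating \emph{graded} extensions
to $R$-polynomials. The first is a graded version of Delorme's formula. The second
solves the problem for $\mathfrak{sl}_4$: the space
$\ext^k(\Delta_x\langle i\rangle,\Delta_y)$ vanishes unless
$2k-i=\ell(x)-\ell(y)$, and in that case its dimension is $|r_{x,y}^{(i)}|$.
In their terminology, all extensions are \emph{expected}. Their proof of the
second theorem describes the tilting coresolution of the dominant Verma module
by means of Kazhdan-Lusztig polynomials and Koszul-Ringel duality. It then
examines the differential on each of the four socle constituents which could
produce an unexpected class. This last step uses the computation of first
extensions in \cite{Ma} and the explicit structure of the dominant Verma module
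for $\mathfrak{sl}_4$.

We prove both theorems, using only the standard facts recalled in
Section~\ref{s2}. The graded Delorme formula is Theorem~\ref{thm-delorme} in
Section~\ref{s3}. Its proof in \cite{KM} is already short. Ours has the same idea
and only omits the passage through the derived category.

The substantial simplification concerns the theorem for $\mathfrak{sl}_4$, which
is our main result, Theorem~\ref{thm-main}. The extensions from $\Delta_x$ to
$\Delta_y$ depend only on the braid $\bx\by^{-1}$. In Section~\ref{s4} we show,
in any type, that a generator which occurs in a braid word in a single power,
with exponent at least $-1$, may be deleted at the cost of a quantum integer.
In Section~\ref{s5} we apply this rule to the braids $\bx\by^{-1}$ on four strands.
Kazhdan-Lusztig polynomials, tilting modules and Koszul duality play no role, and
no differential has to be computed, since all connecting maps vanish for degree
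reasons.

The tools come from earlier work. Long exact sequences arising from translation
functors were applied to this problem in \cite{GJ,Ca1}. Galashin and Lam \cite{GL}
identified extensions between Verma modules with knot homology groups attached to
the braid $\bx\by^{-1}$. Maltoni \cite{Mal} recently used Rouquier complexes to
recover the general vanishing region of \cite{KM}. Our deletion rule is a
category $\mathcal{O}$ version of the Markov moves for Soergel bimodules
\cite{Kh,Ro2}, combined with the usual computation for two-strand torus links,
see \cite{GKS}. Removing the last generator from a coset normal form is the device
used to construct the Ocneanu trace in \cite{Jo}. We prove the rule directly and
use no results on link homology. What appears to be new is the observation that
this elementary mechanism settles every pair of Verma modules for
$\mathfrak{sl}_4$.

\section{Preliminaries on category $\mathcal{O}$}\label{s2}

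\subsection{Graded category $\mathcal{O}$}\label{s2.1}

Let $\mathfrak{g}$ be a complex semi-simple Lie algebra with Weyl group $W$,
simple reflections $S$, length function $\ell$ and Bruhat order $\leq$. Let $\OZ$
be the graded lift of the principal block of $\mathcal{O}$, see \cite{So,BGS}, and
put $\D=\D^b(\OZ)$. We follow the conventions of \cite{KM}. The shift
$\langle 1\rangle$ moves degree $0$ to degree $-1$, and $\ext$ stands for
extensions in $\OZ$. For $w\in W$, the Verma module $\Delta_w$ of highest weight
$w\cdot 0$ has its top in degree $0$, and its dual $\nabla_w$ has its socle in
degree $0$.

The category $\OZ$ has finite global dimension, and $\Delta_e$ is projective with
only scalar endomorphisms. Moreover, see \cite[Chapters~3 and~6]{Hu}, we have
\begin{gather}
\dim\ext^k(\Delta_x\langle i\rangle,\nabla_y)=\delta_{x,y}\,\delta_{i,0}\,\delta_{k,0},
\label{eq-orth}\\
\ext^k(\Delta_x\langle i\rangle,\Delta_y)=0\quad\text{unless }x\geq y.
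\label{eq-order}
\end{gather}

\subsection{$R$-polynomials}\label{s2.2}

Let $v$ act on the Grothendieck group of $\OZ$ as $\langle -1\rangle$. The
\emph{$R$-polynomials} $r_{x,y}=\sum_j r_{x,y}^{(j)}v^j\in\mathbb{Z}[v,v^{-1}]$
are defined by
\begin{equation}\label{eq-R}
[\Delta_y]=\sum_{x\in W}r_{x,y}[\nabla_x].
\end{equation}

\subsection{Translation and shuffling functors}\label{s2.3}

For $s\in S$, let $\theta_s$ be the graded translation through the $s$-wall, see
\cite{St}. It is exact and comes with adjunction morphisms
$\Id\langle -1\rangle\to\theta_s$ and $\theta_s\to\Id\langle 1\rangle$. If $ws>w$,
the first of these yields an exact sequence
\begin{equation}\label{eq-ses}
0\to\Delta_w\langle -1\rangle\to\theta_s\Delta_w\to\Delta_{ws}\to 0.
\end{equation}
The (derived) \emph{shuffling functor} $\C_s$ is the endofunctor of $\D$ given by
the complex $\Id\langle -1\rangle\to\theta_s$, with $\theta_s$ in position $0$.
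It has the following standard properties.
\begin{enumerate}[$($a$)$]
\item\label{sh1} It is an auto-equivalence, with inverse given by the complex
$\theta_s\to\Id\langle 1\rangle$, again with $\theta_s$ in position $0$.
\item\label{sh2} The functors $\C_s$, for $s\in S$, satisfy the braid relations
up to isomorphism.
\item\label{sh3} We have $\theta_s\C_s\cong\theta_s\langle 1\rangle$.
\end{enumerate}
Properties \eqref{sh1} and \eqref{sh2} are
\cite[Lemma~3.3 and Proposition~3.2]{Ro1}, see also \cite{MS}. In \cite{Ro1} they
are stated for complexes of graded bimodules. They apply here because Soergel's
functor identifies $\D$ with the bounded homotopy category of graded Soergel
modules, and $\theta_s$ with tensoring by the bimodule of $s$, see \cite{So,St}.
Property \eqref{sh3} holds because the map
$\theta_s\langle -1\rangle\to\theta_s^2\cong
\theta_s\langle -1\rangle\oplus\theta_s\langle 1\rangle$
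is split injective with cokernel $\theta_s\langle 1\rangle$.

In particular, for $X\in\D$, there are distinguished triangles
\begin{gather}
X\langle -1\rangle\to\theta_sX\to\C_sX\to{},\label{eq-plus}\\
\C_s^{-1}X\to\theta_sX\to X\langle 1\rangle\to{}.\label{eq-minus}
\end{gather}

\section{The graded Delorme formula}\label{s3}

\begin{theorem}[{\cite[Subsection~3.2]{KM}}]\label{thm-delorme}
For $x,y\in W$ and $i\in\mathbb{Z}$, we have
\[
\sum_{k\geq 0}(-1)^k\dim\ext^k(\Delta_x\langle i\rangle,\Delta_y)=r_{x,y}^{(-i)}.
\]
\end{theorem}

\begin{proof}
The function $M\mapsto\sum_k(-1)^k\dim\ext^k(\Delta_x\langle i\rangle,M)$ is
additive on short exact sequences. By \eqref{eq-orth}, it sends $v^j[\nabla_z]$ to
$\delta_{z,x}\delta_{j,-i}$. Apply it to both sides of \eqref{eq-R}.
\end{proof}

The formula displayed in \cite[Subsection~3.2]{KM} has $r_{x,y}^{(i)}$ on the
right, which corresponds to letting $v$ act as $\langle 1\rangle$. When $v$ acts
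as $\langle -1\rangle$, the minus sign is needed: for $\mathfrak{sl}_2$, we have
$r_{s,e}=v-v^{-1}$, while the left hand side equals $1$ for $i=-1$. The form above
is the one recorded in \cite[Subsection~4.1]{KM}.

\section{General results}\label{s4}

\subsection{Extensions attached to a braid}\label{s4.1}

Let $B$ be the braid group of $W$, with generators $\bs$ for $s\in S$. For
$w\in W$, let $\bw\in B$ be the lift of a reduced expression of $w$. Write
$|\beta|$ for the exponent sum of $\beta\in B$. Setting $X\bs:=\C_sX$ defines a
right action of $B$ on $\D$, up to isomorphism. By \eqref{eq-ses}, we have
$\Delta_w\bs\cong\Delta_{ws}$ if $ws>w$. Hence $\Delta_e\bw\cong\Delta_w$.

For $\beta\in B$ and $k,i\in\mathbb{Z}$, put
\[
H^{k,i}(\beta)=\Hom_{\D}(\Delta_e\beta\langle i\rangle,\Delta_e[k]),
\qquad
\E(\beta)=\sum_{k,i}\dim H^{k,i}(\beta)\,v^i.
\]
Since $\by$ acts by an equivalence, we have
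\begin{equation}\label{eq-dict}
H^{k,i}(\bx\by^{-1})\cong\ext^k(\Delta_x\langle i\rangle,\Delta_y),
\qquad |\bx\by^{-1}|=\ell(x)-\ell(y).
\end{equation}
For $n\geq 0$, let $[n]_v=v^{n-1}+v^{n-3}+\dots+v^{1-n}$ be the quantum integer,
so that $[0]_v=0$. Call $\beta$ \emph{good} if
\begin{itemize}
\item $H^{k,i}(\beta)=0$ unless $2k-i=|\beta|$, and
\item $\E(\beta)$ is a product of quantum integers.
\end{itemize}
The identity braid is good, with $\E(1)=1$. So is every $\beta$ with
$\E(\beta)=0$.

\subsection{A vanishing lemma}\label{s4.2}

We say that a braid \emph{avoids} $\bs$ if it lies in the subgroup generated by
the other generators.

\begin{lemma}\label{lem-van}
If $\alpha$ and $\beta$ avoid $\bs$, then $\E(\alpha\bs^{-1}\beta)=0$.
\end{lemma}

\begin{proof}
Let $W'$ be the subgroup of $W$ generated by $S\setminus\{s\}$. Let $\D'$ be the
triangulated subcategory of $\D$ generated by all $\Delta_w\langle j\rangle$ with
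$w\in W'$. For $t\in S\setminus\{s\}$, it is stable under $\theta_t$, by
\eqref{eq-ses} and Property~\eqref{sh3}. It is then stable under $\C_t^{\pm1}$, by
\eqref{eq-plus} and \eqref{eq-minus}. Therefore $\Delta_e\alpha$ and
$\Delta_e\beta^{-1}$ lie in $\D'$.

For $u,w\in W'$, we have $\Delta_w\bs\cong\Delta_{ws}$ and $u\not\geq ws$. Thus
\eqref{eq-order} gives $\Hom_{\D}(X,Y\bs)=0$ for all $X,Y\in\D'$. In particular,
\[
H^{k,i}(\alpha\bs^{-1}\beta)\cong
\Hom_{\D}(\Delta_e\alpha\langle i\rangle,\Delta_e\beta^{-1}\bs[k])=0.\qedhere
\]
\end{proof}

\subsection{Deleting a generator}\label{s4.3}

\begin{proposition}\label{prop-del}
Let $\alpha,\beta\in B$ and $s\in S$, and put $\gamma_n=\alpha\bs^n\beta$. Assume
that $\E(\gamma_{-1})=0$ and that $\gamma_0$ is good. Then, for all $n\geq -1$,
the braid $\gamma_n$ is good and $\E(\gamma_n)=[n+1]_v\,\E(\gamma_0)$.
\end{proposition}

\begin{proof}
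We use induction on $n$, the cases $n=-1,0$ being the assumptions. Put
$M=\Delta_e\alpha$ and
$h^{k,i}(X)=\Hom_{\D}(X\langle i\rangle,\Delta_e\beta^{-1}[k])$, so that
$H^{k,i}(\gamma_n)\cong h^{k,i}(\C_s^nM)$. Since $\E(\gamma_{-1})=0$, the triangle
\eqref{eq-minus} gives $h^{k,i}(\theta_sM)\cong H^{k,i+1}(\gamma_0)$. For
$n\geq 1$, Property~\eqref{sh3} now gives
\[
h^{k,i}(\theta_s\C_s^{n-1}M)\cong h^{k,i+n-1}(\theta_sM)\cong H^{k,i+n}(\gamma_0).
\]
Hence the triangle \eqref{eq-plus}, for $X=\C_s^{n-1}M$, yields an exact sequence
\begin{multline*}
H^{k-1,i+n}(\gamma_0)\to H^{k-1,i-1}(\gamma_{n-1})\to H^{k,i}(\gamma_n)\\
\to H^{k,i+n}(\gamma_0)\to H^{k,i-1}(\gamma_{n-1}).
\end{multline*}
The braids $\gamma_0$ and $\gamma_{n-1}$ are good, and $|\gamma_n|=|\gamma_0|+n$.
If $2k-i\neq|\gamma_n|$, then the second and the fourth terms vanish, and so does
$H^{k,i}(\gamma_n)$. If $2k-i=|\gamma_n|$, then the first and the last terms
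vanish. Consequently,
\[
\E(\gamma_n)=v\,\E(\gamma_{n-1})+v^{-n}\,\E(\gamma_0)
=(v[n]_v+v^{-n})\,\E(\gamma_0)=[n+1]_v\,\E(\gamma_0).\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem-van}, this gives the deletion rule.

\begin{corollary}\label{cor-del}
If $\alpha$ and $\beta$ avoid $\bs$ and $\alpha\beta$ is good, then, for all
$n\geq -1$, the braid $\alpha\bs^n\beta$ is good and
$\E(\alpha\bs^n\beta)=[n+1]_v\,\E(\alpha\beta)$.
\end{corollary}

\section{Special cases}\label{s5}

\subsection{Subgroups of type $A_2$}\label{s5.1}

Let $s,t\in S$ be such that $st$ has order three. The braid relation gives
\begin{equation}\label{eq-conj}
\bt\bs^n\bt^{-1}=\bs^{-1}\bt^n\bs\qquad\text{for all }n\in\mathbb{Z}.
\end{equation}

\begin{lemma}\label{lem-A2}
The following braids are good:
\begin{enumerate}[$($i$)$]
\item\label{A2-1} $\bs^l\bt^n\bs^m$, where either $n=-1$, or $n\geq 0$ and
$l+m\geq -1$;
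\item\label{A2-2} $\bx\gamma\by^{-1}$, where $x,y\in\langle s,t\rangle$ and
$\gamma\in\{1,\bs,\bt\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Claim~\eqref{A2-1}, the case $n=-1$ is Lemma~\ref{lem-van}. Otherwise, apply
Corollary~\ref{cor-del} twice, deleting first $\bt^n$ and then $\bs^{l+m}$.

In Claim~\eqref{A2-2}, we may assume that $\gamma\neq\bt$, by symmetry. Each of
$\bx$ and $\by$ is one of $1,\bt,\bs\bt$, possibly followed by $\bs$. Hence
$\bx\gamma\by^{-1}$ is one of
\[
\bs^n,\qquad
\bs^{\varepsilon}\bt\bs^n,\qquad
\bs^n\bt^{-1}\bs^{-\delta},\qquad
\bs^{\varepsilon}\bt\bs^n\bt^{-1}\bs^{-\delta}
\overset{\eqref{eq-conj}}{=}\bs^{\varepsilon-1}\bt^n\bs^{1-\delta},
\]
where $n\geq -1$ and $\varepsilon,\delta\in\{0,1\}$. All four are covered by
Claim~\eqref{A2-1}.
\end{proof}

\subsection{Type $A_3$}\label{s5.2}

Now let $\mathfrak{g}=\mathfrak{sl}_4$. Then $W=S_4$, with $s_j=(j,j+1)$ and with
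permutations composed from right to left. Write $a,b,c$ for the generators
$\bs_1,\bs_2,\bs_3$ of $B$. Apart from its last sentence, the following is the
theorem of \cite[Subsection~6.3]{KM}.

\begin{theorem}\label{thm-main}
In type $A_3$, for all $x,y\in W$, $i\in\mathbb{Z}$ and $k\geq 0$, we have
\[
\dim\ext^k(\Delta_x\langle i\rangle,\Delta_y)=
\begin{cases}
|r_{x,y}^{(i)}|,& 2k-i=\ell(x)-\ell(y);\\
0,&\text{otherwise}.
\end{cases}
\]
Moreover, $\sum_i|r_{x,y}^{(i)}|v^i$ is a product of quantum integers.
\end{theorem}

\begin{proof}
It is enough to show that $\bx\by^{-1}$ is good. Indeed, \eqref{eq-dict} then gives
the asserted vanishing. So the sum in Theorem~\ref{thm-delorme} has at most one
non-zero term, and $\E(\bx\by^{-1})=\sum_i|r_{x,y}^{(-i)}|v^i$. Being a product of
quantum integers, this is invariant under $v\mapsto v^{-1}$, and the theorem
follows.

The shortest representatives of the cosets in $\langle s_1,s_2\rangle\backslash W$
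lift to
\[
c_0=1,\qquad c_1=c,\qquad c_2=cb,\qquad c_3=cba.
\]
Write $\bx=\bx_1c_p$ and $\by=\by_1c_q$ with $x_1,y_1\in\langle s_1,s_2\rangle$,
so that $\bx\by^{-1}=\bx_1(c_pc_q^{-1})\by_1^{-1}$. For $p>q$, Formula
\eqref{eq-conj} and the relation $ac=ca$ express $c_pc_q^{-1}$ as a word with a
single letter $c$. The table lists these words and the braids $\gamma$ which
remain when $c$ is deleted.
\[
\begin{array}{c||c|c|c|c|c|c}
(p,q)&(1,0)&(2,0)&(2,1)&(3,1)&(3,2)&(3,0)\\
\hline\hline
c_pc_q^{-1}&c&cb&b^{-1}cb&b^{-1}cba&a^{-1}b^{-1}cba&cba\\
\hline
\gamma&1&b&1&a&1&ba
\end{array}
\]
If $p<q$, then, inverting the table, we get $\E(\bx\by^{-1})=0$ from
Lemma~\ref{lem-van}. If $p=q$, then $\bx\by^{-1}$ is good by
Lemma~\ref{lem-A2}\eqref{A2-2}. If $p>q$ and $(p,q)\neq(3,0)$, then
$\bx_1\gamma\by_1^{-1}$ is good by Lemma~\ref{lem-A2}\eqref{A2-2}, and hence
$\bx\by^{-1}$ is good by Corollary~\ref{cor-del}.

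We may therefore assume that $(p,q)=(3,0)$, that is, $x(1)=4$ and $y(4)=4$. By the
same argument with $a$ and $c$ interchanged, we may also assume that $x(4)=1$ and
$y(1)=1$. Then $x$ is $s_1s_2s_3s_2s_1$ or $s_1s_2s_3s_2s_1s_2$, both expressions
being reduced, and $y$ is $e$ or $s_2$. Thus $\bx\by^{-1}=abcba\,b^{j}$ with
$j\in\{-1,0,1\}$. Deleting $c$, we are left with three braids:
\[
ab^2a,\qquad ab^2ab=ababa=a^2ba^2,\qquad ab^2ab^{-1}.
\]
The first two are good by Lemma~\ref{lem-A2}\eqref{A2-1}. For the third, apply
Proposition~\ref{prop-del} to $\gamma_n=ab^2\cdot a^n\cdot b^{-1}$. Here
$\gamma_0=ab$ is good by Lemma~\ref{lem-A2}\eqref{A2-1}. Also
$\gamma_{-1}=b^{-1}a^2$ by \eqref{eq-conj}, so $\E(\gamma_{-1})=0$ by
Lemma~\ref{lem-van}. Hence $\gamma_1=ab^2ab^{-1}$ is good.
\end{proof}

The proof also computes the dimensions. For example, for the longest element
$w_0$, it gives
\[
\E(\bw_0)=[2]_v\,\E(a^2ba^2)=[2]_v^2\,[5]_v.
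\]
So the spaces $\mathrm{Ext}^k_{\mathcal{O}}(\Delta_{w_0},\Delta_e)$, for
$k=0,1,\dots,6$, have dimensions $1,3,4,4,4,3,1$.

\end{document}
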